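\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem*{corollary}{Corollary}

\newcommand{\mult}{\operatorname{mult}}
\newcommand{\cont}{2^{\aleph_0}}

\title{The possible twin numbers of infinite trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tyomkyn~\cite{tyomkyn} proved that a rooted tree has either one or infinitely many twins up to isomorphism. For every infinite $\kappa$ we determine exactly which cardinals are twin numbers of rooted trees with at most $\kappa$ vertices. We also show that every countable unrooted tree has countably many or continuum many twins, and that Tyomkyn's alternative persists when the root is an end.
\end{abstract}

\section{Introduction}
\label{sec:intro}

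Two infinite trees can embed into each other without being isomorphic. Here an \emph{embedding} is an injective graph homomorphism. Trees $S$ and $T$ that embed into each other are called \emph{twins}, written $S\approx T$, and the \emph{twin number} $m(T)$ is the cardinality of the set of isomorphism classes of twins of $T$. The twin number $m(T,r)$ of a rooted tree is defined likewise, with all maps sending root to root. For example, let $T$ consist of $\aleph_\alpha$ paths of length $2$ starting at $r$. Its twins arise by attaching at most $\aleph_\alpha$ leaves to $r$, so $m(T)=m(T,r)=|\alpha|+\aleph_0$. If instead $T$ consists of $\aleph_0$ rays starting at $r$, then finite paths with any set of lengths can be attached, and $m(T)=m(T,r)=\cont$.

The \emph{tree alternative conjecture} of Bonato and Tardif~\cite{bonato} states that $m(T)$ is always $1$ or infinite. They proved it for rayless trees, and Tyomkyn~\cite{tyomkyn} proved that $m(T,r)$ is $1$ or infinite for every rooted tree. Laflamme, Pouzet and Sauer~\cite{lps} verified the conjecture for a class that includes all trees without a subdivided infinite binary tree; further cases are due to Hamann~\cite{hamann} and Abdi~\cite{abdi}. In general it is false. Following ideas of Tateno, Abdi, Laflamme, Tateno and Woodrow~\cite{altw} constructed, for every positive integer $n$, a locally finite tree with $m(T)=n$.

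These results do not tell us \emph{which} infinite cardinals occur. Thomass\'e~\cite{thomasse} conjectured that a countable relational structure has $1$, $\aleph_0$ or $\cont$ twins. The trees of~\cite{altw} fill the first of these two gaps, but say nothing about the second. The trichotomy is known for countable linear orders~\cite{lpw}, and Wu and Lu~\cite{wulu} recently proved its analogue for countable trees under the topological minor relation. Their proof uses that this relation is a well-quasi-order, which embeddability is not.

Our main result settles the question for rooted trees of every size. We work in ZFC, with no assumption on the continuum function.

\begin{theorem}\label{thm:rooted}
Let $\kappa=\aleph_\alpha$ and $\nu=|\alpha|+\aleph_0$. The twin numbers of rooted trees with at most $\kappa$ vertices are precisely $1$, the infinite cardinals not exceeding $\nu$, and the powers $\nu^\mu$ with $\aleph_0\le\mu\le\kappa$.
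\end{theorem}

Thus countable rooted trees satisfy Thomass\'e's trichotomy. More generally, for countable $\alpha$ the possible values are $1$, $\aleph_0$ and $2^{\aleph_\beta}$ with $\beta\le\alpha$. For instance, no rooted tree with $\aleph_\omega$ vertices has twin number $\aleph_\omega$.

For countable trees, the second gap survives the removal of the root.

\begin{theorem}\label{thm:unrooted}
If $T$ is an infinite tree and $m(T)<\cont$, then $m(T)\le|T|$.
\end{theorem}

With~\cite{altw} and the examples above, this shows that the twin numbers of countable trees are exactly
\[1,\ 2,\ 3,\ \dots,\ \aleph_0,\ \cont.\]
The bound is sharp: for each infinite $\kappa\le\cont$ we construct a tree with $m(T)=|T|=\kappa$.

The first gap survives if the root is moved to infinity. An \emph{end} of a tree is a class of rays, two rays being equivalent if they share a tail. For an end $\xi$ of $T$, define $m(T,\xi)$ using trees with a distinguished end and maps that respect it.

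\begin{theorem}\label{thm:end}
For every tree $T$ and every end $\xi$ of $T$, the number $m(T,\xi)$ is $1$ or infinite.
\end{theorem}

It follows that the tree alternative conjecture holds whenever some end is preserved by all self-embeddings. This was known under additional hypotheses, such as that no self-embedding translates away from that end~\cite{lps,hamann,abdi}.

We prove Theorem~\ref{thm:rooted} in Section~\ref{sec:rooted}. In Section~\ref{sec:unrooted} we characterise the rooted trees with twin number $1$ and prove Theorems~\ref{thm:unrooted} and~\ref{thm:end}. Section~\ref{sec:remarks} lists what remains open.

\section{Proof of Theorem~\ref{thm:rooted}}
\label{sec:rooted}

In this section all trees are rooted, and we omit the root from the notation. We write $A\le B$, and say that $A$ is \emph{below} $B$, if $A$ embeds into $B$. A \emph{forest} is a family of rooted trees, its \emph{components}. An embedding $F\le G$ of forests is an injection $\phi$ between their components with $B\le\phi(B)$ for all $B$. We write $F+G$ for a disjoint union and $\lambda\cdot F$ for $\lambda$ copies of $F$. A \emph{type} is an isomorphism class.

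For a vertex $v$ of $T$, let $T(v)$ be the tree formed by $v$ and its descendants. The trees $T(u)$, where $u$ is a child of $v$, are the \emph{branches} at $v$. They form a forest $F_v$ with $m(F_v)=m(T(v))$. So by Tyomkyn's theorem every forest has twin number $1$ or infinite; we use this freely. Let $s(F)$ be the number of types of forests below $F$, including the empty one. A tree counts as a forest with one component. Finally, let $c(\lambda)$ be the number of cardinals not exceeding $\lambda$, so that $c(\kappa)=\nu$.

A \emph{chain} in a forest $F$ is an infinite sequence $B_0\le B_1\le\cdots$ of distinct, possibly isomorphic, components. A component is \emph{movable} if it belongs to a chain. Let $F^+$ be the forest of movable components. Chains are a familiar source of twins (see e.g.~\cite{hpw}), and a decomposition like the following one is used in~\cite{wulu} for countable multisets over a well-quasi-order.

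\begin{lemma}\label{lem:movable}
Let $F\approx G$. Every embedding $\phi\colon F\to G$ maps $F^+$ into $G^+$. It maps $F-F^+$ bijectively onto $G-G^+$, sending each of these components to a twin.
\end{lemma}

\begin{proof}
Embeddings send chains to chains. Choose $\psi\colon G\to F$. If $B$ is not movable, then its orbit under $\psi\phi$ is finite, hence a cycle. So $B\approx\phi(B)$, and $\phi(B)$ is not movable. Likewise, each component of $G-G^+$ lies on a cycle of $\phi\psi$, and so in the image of $\phi$.
\end{proof}

The \emph{core} of $T$ consists of the root and, recursively, the roots of the non-movable branches at core vertices.

\begin{lemma}\label{lem:core}
If $S\approx T$, then every embedding $\phi\colon S\to T$ maps the core of $S$ onto the core of $T$, and $S(v)\approx T(\phi(v))$ for each core vertex $v$. Moreover,
\[m(T)=\prod_{v\text{ in the core of }T}m(F_v^+).\]
\end{lemma}

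\begin{proof}
The first assertion follows from Lemma~\ref{lem:movable} by induction on the depth. So every twin of $T$ arises by replacing each $F_v^+$, for $v$ in the core, with a twin. This gives the upper bound. Conversely, any such replacement yields a twin $S$ with the same core and with $S(v)\approx T(v)$ on the core.

Call two core vertices \emph{similar} if their paths $u_0\dots u_n$ and $v_0\dots v_n$ from the root have equal length and $T(u_i)\approx T(v_i)$ for all $i$. Infinitely many mutual twins in a forest would be movable, so the similarity classes are finite. Choose one replacement forest for each class and use it at all vertices of that class. An isomorphism between two resulting trees preserves each class, so different choices give different types. As each factor is $1$ or infinite, the product over the classes equals the product over the vertices.
\end{proof}

Given a forest $F$, choose a maximal family of disjoint chains. We shall always write $U$ for its union and $R$ for $F-U$. Since $R$ contains no chain, it meets each chain of $F$, and each class of mutual twins, in a finite set. Let $\mult(C)$ be the number of components of $F$ of type $C$, and let $w(C)$ be the number of components $B$ of $U$ with $C\le B$. Clearly $w(C)$ is zero or infinite.

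\begin{lemma}\label{lem:chains}
\begin{enumerate}
\item[(a)] We have $\aleph_0\cdot U\le U$. Hence $F+X\approx F$ whenever $X\le U$.
\item[(b)] The function $w$ does not depend on the choice of $U$, and is the same for all twins of $F$.
\item[(c)] There is a set of at most $s(U)$ pairs $(R',X)$, with $R'\subseteq R$ and $X$ a forest, such that every twin of $F$ has, for one of these pairs, the form
\begin{equation}\label{eq:form}
X+\sum_{B\in R-R'}B',\qquad\text{where }B'\approx B.
\end{equation}
\item[(d)] We have $\prod_{B\in R}m(B)\le m(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A chain splits into infinitely many subchains, and it embeds into each of them.

(b) The components counted by $w(C)$ form disjoint chains. An embedding $F\le G$ sends these to disjoint chains of $G$, each of which has infinitely many members in the union of any maximal family chosen in $G$. So $w(C)$ is at least as large for $G$ as for $F$.

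(c) Take embeddings $\phi\colon F\to G$ and $\psi\colon G\to F$, and put $f=\psi\phi$. Let $R'$ consist of the components of $R$ on infinite orbits of $f$. Such an orbit is a one-way or two-way infinite increasing sequence with arbitrarily late members in $U$, so it embeds into its intersection with $U$. Thus $R'\le U$.

For $B\in R-R'$ we have $\phi(B)\approx B$. Let $X=G-\phi(R-R')$. Then $\psi(X)$ avoids $f(R-R')$. So each component of $\psi(X)$ lies in $U$, or lies in $R'$, or lies on a cycle of $f$ and has its predecessor, a twin of it, in $U$. Hence $X\le3\cdot U\le U$. As every type occurs finitely often in $R$, the type of $R'$ determines that of $R-R'$. So $s(U)^2$ pairs suffice, and $s(U)^2=s(U)$ because $s(U)$ is $1$ or infinite.

(d) We argue as in~\cite[Lemma~2]{tyomkyn}. For each twin class that meets $R$, choose a type in it and substitute this type for all components of $F$ in the class. Different choices give non-isomorphic twins of $F$, and each class meets $R$ finitely often.
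\end{proof}

We would like to use the twins $F+X$ to show that $m(F)$ is about as large as $s(U)$. The obstacle is that added components are invisible if their types already occur often enough in $F$. The next three lemmas deal with this.

\begin{lemma}\label{lem:vary}
Let $D_j,E_j$ $(j\in J)$ be pairwise distinct types with $D_j\le E_j$ and $\mult(D_j)\le\mult(E_j)$. If $\sum_j\lambda_j\cdot D_j\le U$, then $m(F)\ge\prod_jc(\lambda_j)$.
\end{lemma}

\begin{proof}
Obtain $F'$ from $F$ by deleting all copies of $D_j$ whenever $\mult(D_j)$ is infinite. In that case the copies of $D_j$ and $E_j$ together embed into the copies of $E_j$, so $F\le F'$. For $\lambda_j'\le\lambda_j$, the forest $F'+\sum_j\lambda'_j\cdot D_j$ lies between $F'$ and $F+U$, and is therefore a twin of $F$. Its type determines all the $\lambda_j'$, since each $D_j$ occurs finitely often in $F'$.
\end{proof}

\begin{lemma}\label{lem:sequence}
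Let $\mathcal D$ be an infinite set of types of trees, closed downwards under $\le$, and let $|\mathcal S|<|\mathcal D|$. Then $\mathcal D\setminus\mathcal S$ contains an infinite sequence $C_0\le C_1\le\cdots$ of distinct types.
\end{lemma}

\begin{proof}
The set $\mathcal D$ contains arbitrarily large finite trees. Hence it contains all finite paths rooted at an endvertex, or all finite stars rooted at the centre. This settles the case of finite $\mathcal S$. Now suppose that $\theta=|\mathcal S|$ is infinite and that $\mathcal S$ meets every sequence in $\mathcal D$ of the required kind. We show that $|\mathcal D|\le\theta$.

Consider first the locally finite members of $\mathcal D$. Only countably many of them have finitely many vertices with two or more children. Any other contains, by K\"onig's lemma, a ray from the root with leaves attached at an infinite set $N$ of depths. Distinct subsets of $N$ give distinct types in $\mathcal D$. There are $\cont$ classes of co-infinite subsets of $N$ modulo finite sets, and each class contains a strictly increasing sequence. So in this case $\theta\ge\cont$. Either way, $\mathcal D$ has at most $\theta$ locally finite members.

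Let $\Lambda$ be the set of cardinals that occur as the number of children of a vertex in a member of $\mathcal D$. For fixed $h$, consider the members of $\mathcal D$ that consist of a path of length $h$ with some leaves attached at its far end. They are well-ordered by $\le$, so all but finitely many lie in $\mathcal S$. Hence $|\Lambda|\le\theta$.

Finally, let $C\in\mathcal D$ have a vertex $v$ with infinitely many children. Choose $v$ of least depth, so that only finitely many vertices have this depth. Split the branches at $v$ into two infinite sets $P_1,P_2$. Form $C_{i,n}$ by deleting $P_i$, deleting all remaining one-vertex branches at $v$, and attaching $n$ new leaves to $v$. Then $C_{i,0}\le C_{i,1}\le\dots\le C$. Each type occurs finitely often in this sequence, as it offers only finitely many positions for $v$. So $\mathcal S$ contains some $C_{1,n}$ and some $C_{2,n'}$. We can recover $C$ from these two types, the position of $v$ in each, and the number of one-vertex branches at $v$ in $C$, which lies in $\Lambda$. This leaves at most $\theta$ possibilities for $C$.
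\end{proof}

For the rest of this section, all trees and forests have at most $\kappa$ vertices. Call a family $(x_i)_{i\in I}$ of non-zero cardinals \emph{uniform} if $I$ is infinite and $|\{j:x_j\ge x_i\}|=|I|$ for each $i$. \emph{Every family of non-zero cardinals splits into a finite family and finitely many uniform ones.} Indeed, for infinite $I$ let $x$ be least with $|\{i:x_i\ge x\}|<|I|$. The members less than $x$ form a uniform family, and we apply induction on $|I|$ to the rest.

\begin{lemma}\label{lem:visible}
For every forest $F$ we have $s(U)\le\nu\cdot m(F)$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the set of types $C$ with $\mult(C)$ infinite. If $F+X\cong F+X'$, then a type $C$ occurs equally often in $X$ and $X'$, unless $C\in\mathcal A$ and it occurs at most $\mult(C)$ times in both. Hence
\[s(U)\le m(F)\cdot\prod_{C\in\mathcal A}c(\mult(C)).\]
Finitely many factors contribute at most $\nu$. So it suffices to prove that $\prod_{j<\mu}c(\lambda_j)\le m(F)$ whenever $(\lambda_j)_{j<\mu}$, with $\mu$ a cardinal, lists a uniform subfamily of $(\mult(C))_{C\in\mathcal A}$.

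We choose types $D_j,E_j,H_j$ recursively. At step $j$ there are at least $\mu$ types $H$ with $\mult(H)\ge\lambda_j$ that differ from all earlier $H_i$. Apply Lemma~\ref{lem:sequence} to their downward closure, with $\mathcal S=\{D_i,E_i:i<j\}$. Multiplicities cannot decrease strictly all along the resulting sequence, so it contains distinct $D_j\le E_j$ with $\mult(D_j)\le\mult(E_j)$. Let $H_j$ be one of the types $H$ with $D_j\le H$. The $H_j$ are distinct, and $U$ contains at least $\lambda_j$ copies of $H_j$. Thus $\sum_j\lambda_j\cdot D_j\le U$, and Lemma~\ref{lem:vary} applies.
\end{proof}

Call a cardinal $x$ \emph{good} if $1\le x\le\nu$, or if $x=\nu^\mu$ for some $\mu\le\kappa$. We have to show that twin numbers are good. There is no rank to induct on, as our trees may contain rays. Part~(c) of the next lemma takes the place of induction at the cost of an exponent $\aleph_0$, and part~(b) removes this exponent again.

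\begin{lemma}\label{lem:good}
\begin{enumerate}
\item[(a)] A product of at most $\kappa$ good cardinals is good.
\item[(b)] Let $x=q\prod_{i\in I}x_i\ne0$, where $q$ is good and $|I|\le\kappa$. If $x_i^{\aleph_0}$ is good and at most $x$ for each infinite $x_i$, then $x$ is good.
\item[(c)] Let $K$ be a tree with root $r$. Suppose that each vertex $v$ carries a cardinal $x_v\ne0$ and a good cardinal $q_v$, and that
\[x_r\le\prod_{v\in K}q_v,\qquad q_v\prod_{u\text{ child of }v}x_u\le x_v^{\aleph_0}\quad(v\in K).\]
Then $x_r^{\aleph_0}$ is good.
\end{enumerate}
\end{lemma}

\begin{proof}
We recall the standard fact that a uniform family $(x_i)_{i\in I}$ with supremum $y$ has product $y^{|I|}$. To see this, choose recursively distinct indices $j(a,i)$, for $(a,i)\in I^2$, with $x_{j(a,i)}\ge x_i$. For each $a$, the product of the $x_{j(a,i)}$ is at least $y$.

(a) The claim is clear for finite products and for products of powers of $\nu$. It remains to consider a uniform family of cardinals at most $\nu$. Its product is $y^\mu$ with $y\le\nu$ and $\aleph_0\le\mu\le\kappa$. If $y^\mu>\nu$, then $\nu^\mu\le(y^\mu)^\mu=y^\mu\le\nu^\mu$.

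(b) Let $P$ be the product of the infinite $x_i$. It is a finite product of cardinals, each of which is some $x_i$ or is equal to its own $\aleph_0$-th power. So $P^{\aleph_0}\le x$. Replacing every infinite $x_i$ by $x_i^{\aleph_0}$ therefore leaves $x$ unchanged, and (a) applies.

(c) By induction on $n$, the product of the $x_v$ over the vertices of depth $n$ is at most $x_r^{\aleph_0}$, and hence so is the product of the $q_v$. Multiplying over $n$ gives $\prod_vq_v\le x_r^{\aleph_0}$. Thus $x_r^{\aleph_0}=(\prod_vq_v)^{\aleph_0}$, which is good by (a).
\end{proof}

\begin{lemma}\label{lem:subtrees}
For every tree $B$ the cardinal $s(B)^{\aleph_0}$ is good. For every union $U$ of disjoint chains, $s(U)$ is good.
\end{lemma}

\begin{proof}
Let $G=(B_i)_{i\in I}$ be any forest. By Zorn's lemma, choose a maximal family of pairwise non-isomorphic trees $C_j\le B_j$, indexed by some $J\subseteq I$. Every tree below a $B_i$ with $i\notin J$ is then isomorphic to some $C_j$. Put
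\[I_j=\{i\in I\setminus J:C_j\le B_i\},\qquad q=\prod_{j\in J}c(|I_j|).\]
Then $q$ is good, and there are at most $q$ types of forests below $(B_i)_{i\notin J}$. We claim that
\begin{equation}\label{eq:s}
s(G)\le q\prod_{j\in J}s(B_j)\le\aleph_0\cdot s(G).
\end{equation}
The first inequality is clear. For the second, call a cardinal \emph{large} if it is infinite and exceeds $|J|$. The factors $c(|I_j|)$ with $|I_j|$ not large, together with the factors $s(B_j)$ that are not large, have product at most $\aleph_0\cdot2^{|J|}$. The subfamilies of $(C_j)$ show that $2^{|J|}\le s(G)$.

Any family of at most $|J|$ sets $Y_j$ of large cardinalities has pairwise disjoint subsets of the same cardinalities. Indeed, choose a new element of $Y_j$ for each pair $(\beta,j)$ with $\beta<|Y_j|$, in lexicographic order; fewer than $|Y_j|$ elements have been used before that step. Applied to the large sets $I_j$, this lets us choose the multiplicities of the corresponding $C_j$ independently in a forest below $G$. Applied to the large sets of types of trees below the $B_j$, it lets us choose a subtree of each such $B_j$ so that the choices can be read off from their union. So both remaining products are at most $s(G)$, proving~\eqref{eq:s}.

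Now apply this construction to the forest $F_v$ at each vertex $v$ of $B$. Let $K$ consist of the root and, recursively, the children indexed by $J$. Put $x_v=s(B(v))\ge2$, and let $q_v$ be twice the value of $q$ at $v$. The type of a subtree of $B$ is determined by specifying, for each $v\in K$, whether it contains $v$ and, if so, the type of the forest of its branches at $v$ outside $K$. So $s(B)\le\prod_{v\in K}q_v$. By~\eqref{eq:s} and Lemma~\ref{lem:good}(c), $s(B)^{\aleph_0}$ is good.

If $U$ is empty, then $s(U)=1$. Otherwise~\eqref{eq:s} gives $s(U)=q\prod_js(B_j)$. Since $\aleph_0\cdot B_j\le U$, every countable set of types below $B_j$ forms a forest below $U$. Hence $s(B_j)^{\aleph_0}\le s(U)$ whenever $s(B_j)$ is infinite, and Lemma~\ref{lem:good}(b) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rooted}]
We first show that $m(T)^{\aleph_0}$ is good for every tree $T$. Write $F_v=U_v+R_v$ as above, and put $q_v=\min\{m(F_v),s(U_v)\}$. If $q_v>\nu$, then $q_v=s(U_v)$ by Lemma~\ref{lem:visible}. So $q_v$ is good by Lemma~\ref{lem:subtrees}.

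At most $q_v$ pairs $(R',X)$ are needed to express all twins of $F_v$ in the form~\eqref{eq:form}: either use Lemma~\ref{lem:chains}(c), or take $R'=R_v$ and let $X$ run through the twins. Let $K$ consist of the root and, recursively, the roots of the components of $R_v$ for $v\in K$. Given a twin of $T$, choose a pair for its forest of branches at the root, then a pair for each tree $B'$ in~\eqref{eq:form}, and so on. These choices determine the twin up to isomorphism, so $m(T)\le\prod_{v\in K}q_v$. By Lemma~\ref{lem:chains}(d) we may apply Lemma~\ref{lem:good}(c) with $x_v=m(F_v)$. Hence $m(T)^{\aleph_0}$ is good.

Next, let $F=F^+$ and $m(F)>\nu$. Then $s(U)\le m(F)$ by Lemma~\ref{lem:visible}, so Lemma~\ref{lem:chains}(c) and (d) give
\[m(F)=s(U)\prod_{B\in R}m(B).\]
Each $B\in R$ is movable, so $\aleph_0\cdot B\le U$. If $m(B)$ is infinite, it follows that $m(B)^{\aleph_0}\le s(U)\le m(F)$. By Lemma~\ref{lem:good}(b), $m(F)$ is good. Thus all factors in Lemma~\ref{lem:core} are good, and so is $m(T)$. Being $1$ or infinite, $m(T)$ is one of the listed cardinals.

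It remains to realise these values. A single vertex gives $1$. The first example of the introduction, with $\aleph_\beta$ paths for $\beta\le\alpha$, gives all infinite cardinals up to $\nu$. Given an infinite $\mu\le\kappa$, let $B$ be the tree of finite sequences of ordinals less than $\mu$, with $\kappa$ extra leaves at the root. Then $s(B)\le\nu\cdot2^\mu$. Also $s(B)\ge\nu+\mu$, since $B$ contains all stars of size at most $\kappa$ and well-founded trees of every rank less than $\mu$. A twin of $\mu\cdot B$ has $\mu$ components, all below $B$, so $m(\mu\cdot B)\le s(B)^\mu=\nu^\mu$. Adding to $\mu\cdot B$ any set of $\mu$ types below $B$, other than $B$ itself, gives $s(B)^\mu$ different twins. So the tree with forest of branches $\mu\cdot B$ has twin number $\nu^\mu$.
\end{proof}

\section{Unrooted trees}
\label{sec:unrooted}

We begin with a closer look at forests with few twins. Call a finite rooted tree $C$ \emph{flexible} in $F$ if $w(C')=w(C)>0$ for some finite $C'\ge C$ with $C'\ncong C$.

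\begin{lemma}\label{lem:flexible}
\begin{enumerate}
\item[(a)] If $C$ is flexible in $F$, then changing $\mult(C)$ to any finite number gives a twin of $F$.
\item[(b)] If no tree is flexible in $F$, or if $m(F^+)<\cont$, then the movable components of $F$ have bounded finite size.
\item[(c)] If no tree is flexible in $F$, then $m(F^+)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $F_0$ be $F$ without its copies of $C$. The $w(C)$ components of $U$ above $C'$ form disjoint chains in $F_0$, so $F_0+w(C)\cdot C\le F_0$. It remains to note that $\mult(C)\le w(C)$.

(b) The set $\mathcal D=\{C:w(C)>0\}$ is closed downwards, and a component is movable exactly when its type is in $\mathcal D$. If the conclusion fails, then $\mathcal D$ contains all finite paths or all finite stars. Along this sequence $w$ is non-increasing, hence eventually constant, so some tree is flexible. Moreover, the sequence contains infinitely many disjoint pairs $D_j\le E_j$ with $\mult(D_j)\le\mult(E_j)$. As each $w(D_j)$ is infinite, $\sum_jD_j\le U$. So $m(F^+)\ge\cont$ by Lemma~\ref{lem:vary}.

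(c) By (b), $\mathcal D$ is a finite set of finite types. For $C\in\mathcal D$, each of the finitely many larger $C'\in\mathcal D$ has $w(C')<w(C)$, so $\mult(C)=w(C)$. Thus $F^+\cong\sum_{C\in\mathcal D}w(C)\cdot C$. By Lemmas~\ref{lem:movable} and~\ref{lem:chains}(b), the same holds for every twin of $F^+$.
\end{proof}

Now let $T$ be unrooted. We say that $C$ is flexible \emph{at} a vertex $v$ if it is flexible in the forest $T-v$, rooted at the neighbours of $v$. In this case we also call $v$ flexible. Given a root or an end, the parent of a vertex is its neighbour in that direction, and $T(v)$ and $F_v$ are defined as before. Deleting one component does not affect $w$, so flexibility at $v$ is the same as flexibility in $F_v$.

\begin{theorem}\label{thm:flexible}
If $T$ has no flexible vertex, then $m(T,r)=1$ for every vertex $r$. Otherwise $m(T)$, $m(T,r)$ and $m(T,\xi)$ are infinite for every vertex $r$ and every end $\xi$.
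\end{theorem}

\begin{proof}
The first assertion follows from Lemmas~\ref{lem:core} and~\ref{lem:flexible}(c). Suppose that $C$ is flexible at some vertex, and fix a root or an end. Form $T_k$ by replacing, at every vertex where $C$ is flexible, the branches of type $C$ with $k$ new copies of $C$. No flexible vertex is deleted, since such vertices have infinite degree.

Put $t(v)=T(v)$ for the old vertices of $T_k$, and $t(v)=T_k(v)$ for the new ones. By Lemma~\ref{lem:flexible}(a), the trees $t(u)$, for $u$ a child of $v$ in $T_k$, form a twin of the forest of branches of $t(v)$. Building embeddings level by level, we see that $A\le t(v)$ implies $A\le T_k(v)$, and that $t(v)\le A$ implies $T_k(v)\le A$. Hence $T_k(v)\approx t(v)$. In the rooted case this shows that $(T_k,r)\approx(T,r)$. For an end $\xi$, take a ray $v_0v_1\dots$ in $\xi$ with $|T(v_0)|>|C|$. The rooted case, applied to $T(v_0)$ and to each $T(v_n)-T(v_{n-1})$, gives $(T_k,\xi)\approx(T,\xi)$.

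By Lemma~\ref{lem:chains}(b), $C$ is flexible at the same vertices in $T_k$ as in $T$. For each such $v$, the forest $T_k-v$ has $k$ or $k+1$ components of type $C$. So $T_0,T_2,T_4,\dots$ are pairwise non-isomorphic, even as unrooted trees.
\end{proof}

\begin{lemma}\label{lem:tame}
Let $A\subseteq B$ be rooted twins with the same root, and let $m(B)<\cont$. Then at each core vertex of $B$ the movable branches have bounded finite size. In particular, every $v$ with $B(v)$ infinite lies in the core. Moreover, $A(v)\cong B(v)$ for all but finitely many core vertices $v$.
\end{lemma}

\begin{proof}
In the product of Lemma~\ref{lem:core} for $B$, all factors are less than $\cont$, so Lemma~\ref{lem:flexible}(b) applies. Only finitely many factors exceed $1$. Every core vertex $v$ other than the corresponding vertices and their ancestors has $m(B(v))=1$. Finally, $A(v)\approx B(v)$ by Lemma~\ref{lem:core}.
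\end{proof}

As in~\cite[Section~3]{tyomkyn}, we shall exploit the fact that a tree sandwiched between two twins is again a twin.

\begin{proof}[Proof of Theorem~\ref{thm:unrooted}]
We may assume that $\kappa=|T|<\cont$. An \emph{edit} of a rooted tree either deletes one branch at some vertex, or changes the number of branches of one finite type at some vertex to any cardinal at most $\kappa$. Choosing a root of $T$ and making finitely many edits produces at most $\kappa$ types. So it suffices to show that every twin $S\subseteq T$ arises in this way.

Root $S$ and $T$ at a vertex $r$ of $S$, and write $S(v)=S\cap T(v)$, which may be empty. Call $v\in S$ \emph{bad} if the type of $S(v)$ cannot be obtained from $T(v)$ by finitely many edits. Suppose that $r$ is bad.

The twins of $T$ give rise to at most $\kappa\cdot m(T)<\cont$ rooted types. On the other hand, Dedekind cuts provide $\cont$ subsets of any countably infinite set $N$, any two of which are nested and have infinite difference. This yields the following observation.
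\begin{quote}
$(*)$ Let $S\subseteq S_Z\subseteq T$, for $Z\subseteq N$, be trees that increase with $Z$. Then there are $Z\subseteq Z'$, with $Z'\setminus Z$ infinite, such that $A=S_Z$ and $B=S_{Z'}$ are isomorphic as rooted trees. Lemma~\ref{lem:tame} applies to them.
\end{quote}

We claim that every bad vertex $v$ has a bad child. Suppose first that $v$ has distinct children $u_0,u_1,\dots$ in $T$ with $S(u_n)\ncong T(u_n)$ and $|T(u_n)|\ge n$. Apply $(*)$ to $S_Z=S\cup\bigcup_{n\in Z}T(u_n)$. By Lemma~\ref{lem:tame}, the core of $B$ contains $v$, and contains $u_n$ for all large $n\in Z'$. So for large $n\in Z'\setminus Z$ we get $S(u_n)=A(u_n)\cong B(u_n)=T(u_n)$, a contradiction.

Hence, for some $k$, only finitely many children $u$ satisfy both $S(u)\ncong T(u)$ and $|T(u)|>k$. If none of them is bad, then finitely many edits turn these branches $T(u)$ into $S(u)$, or delete them if $u\notin S$. Finitely many further edits correct the multiplicities at $v$ of the types with at most $k$ vertices. Then $v$ is not bad. This proves the claim.

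So there is a ray $r=v_0,v_1,\dots$ of bad vertices. Put $S_n=S(v_n)-S(v_{n+1})$ and $T_n=T(v_n)-T(v_{n+1})$, rooted at $v_n$. The set $N=\{n:S_n\ncong T_n\}$ is infinite, since otherwise $S(v_n)\cong T(v_n)$ for large $n$. Apply $(*)$ to $S_Z=S\cup\bigcup_{n\in Z}T_n$. The ray lies in the core of $B$, so $A(v_n)\cong B(v_n)$ for all large $n$. The branch $B(v_{n+1})$ is not movable, so its type occurs finitely often at $v_n$, and we may cancel it against $A(v_{n+1})$. Hence $S_n\cong T_n$ for all large $n\in Z'\setminus Z$, a contradiction.
\end{proof}

To see that Theorem~\ref{thm:unrooted} is sharp, let $\aleph_0\le\kappa\le\cont$ and choose sets $N_i$ $(i<\kappa)$ of positive integers, none containing another. Take the Cayley tree of the free group on generators $x_i$ $(i<\kappa)$, and subdivide each directed edge $(g,gx_i)$ into a path $g,a,b,gx_i$. At $a$ start a new ray, with a leaf attached at each distance in $N_i$ from $a$. If the edge points away from the identity, \emph{mark} it by attaching a leaf to $b$. Call the resulting tree $T$.

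A self-embedding of $T$ sends group elements to group elements, as these are the vertices of infinite degree. The new rays force it to respect the direction and the index of each edge. So it acts as left multiplication by some $h$, and its image can miss only marking leaves on the path from $1$ to $h$. Thus $m(T)\le\kappa$. Multiplication by $x_i^2$ gives a self-embedding that misses the leaf marking $(x_i,x_i^2)$, so deleting this leaf gives a twin $T_i$. If we reverse all unmarked edges of $T_i$, then $x_i$ is the only group element with two incoming edges, and both have index $i$. So the $T_i$ are pairwise non-isomorphic, and $m(T)=|T|=\kappa$.

In Thomass\'e's setting, twins of a tree are allowed to be disconnected. The gap persists there as well.

\begin{corollary}
Let $T$ be a countable tree. Up to isomorphism, there are countably many or $\cont$ graphs $G$ such that $G$ and $T$ are isomorphic to induced subgraphs of each other.
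\end{corollary}

\begin{proof}
We may assume that $T$ is infinite and, by Theorem~\ref{thm:unrooted}, that $m(T)\le\aleph_0$. Each $G$ is the disjoint union of a twin $S$ of $T$ and an acyclic graph $X$. Suppose that some $X$ contains infinitely many disjoint finite subtrees of increasing sizes. By Ramsey's theorem, infinitely many of them are pairwise non-adjacent. Adding arbitrary sets of these to $S$ gives $\cont$ graphs. Otherwise, by a greedy choice of subtrees, each $X$ has a finite vertex set whose removal leaves components of bounded finite size. There are only countably many such countable graphs.
\end{proof}

We turn to trees rooted at an end. For rooted trees $A$ and $Y$, let $A\oplus Y$ be $A$ with an additional branch $Y$ at the root. Comparing multiplicities gives a cancellation rule:
\begin{quote}
If $A\oplus Y\cong A'\oplus Y'$, and $Y$ occurs finitely often as a branch at the root of $A$, then $A\cong A'$ if and only if $Y\cong Y'$.
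\end{quote}
The reduction to a periodic ray below is in the spirit of~\cite{lps}, and the two cases that follow it reflect Halin's classification of self-embeddings~\cite{halin}.

\begin{proof}[Proof of Theorem~\ref{thm:end}]
All maps in this proof respect the distinguished ends. Suppose that $1<m(T,\xi)<\aleph_0$. By Theorem~\ref{thm:flexible}, no twin of $T$ has a flexible vertex. Take a ray $v_0v_1\dots$ in $\xi$ and put $X_n=T(v_n)$. Define the \emph{side trees} $A_n=X_n-X_{n-1}$, so that $X_n=A_n\oplus X_{n-1}$. By Theorem~\ref{thm:flexible}, each rooted tree $X_n$ has twin number $1$.

Passing to a tail, assume that $X_0$ is infinite or that all $X_n$ are finite. By Lemma~\ref{lem:flexible}(b), the cancellation rule then applies to each $A_n\oplus X_{n-1}$. The same remarks hold for all twins of $T$. So two twins $T',T''$ are isomorphic if and only if, for some \emph{shift} $h\in\mathbb Z$, we have $X'_n\cong X''_{n+h}$ for all large $n$. In that case $A'_n\cong A''_{n+h}$ for all large $n$.

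Take a twin $S\ncong T$ with embeddings $\phi\colon T\to S$ and $\psi\colon S\to T$, and put $f=\psi\phi$. For some $d\in\mathbb Z$ and all large $n$ we have $f(v_n)=v_{n+d}$, and so $X_n\le S(\phi(v_n))\le X_{n+d}$. If $X_n\approx X_{n+d}$ for all large $n$, then $S\cong T$. Hence $d\ne0$. For the same reason,
\begin{equation}\label{eq:aperiodic}
\text{there is no $e>0$ with $X_n\cong X_{n+e}$ for all large $n$,}
\end{equation}
since otherwise $X_n\le X_{n+d}\le\dots\le X_{n+ed}\cong X_n$ for large $n$. By symmetry, \eqref{eq:aperiodic} holds in every twin of $T$.

For large $n$ we have $A_n\le A_{n+d}$. Suppose that $A_n\ncong A_{n+d}$ for infinitely many such $n$. For any set $Z$ of them, replacing each $A_n$ $(n\in Z)$ by a copy of $A_{n+d}$ gives a twin. Only countably many sets $Z$ give the same type, since the shift determines $Z$ up to a finite set. This yields $\cont$ twins, a contradiction. So, putting $p=|d|$ and passing to a tail, we may assume that $A_n\cong A_{n+p}$ for $n\ge1$, and that $f(v_n)=v_{n+d}$ whenever $n,n+d\ge0$.

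We claim that there are a residue class $N\subseteq\{1,2,\dots\}$ modulo $p$ and rooted trees $A\ncong B$ with the following properties: $A_n\cong B$ for $n\in N$, and replacing finitely many of these side trees by $A$ always gives a twin of $T$.

\textbf{Case 1.} $d<0$, or $v_0\in f^j(T)$ for all $j$. Using images or preimages under $f$, extend the ray to a double ray $(v_n)_{n\in\mathbb Z}$ with $f(v_n)=v_{n+d}$ for all $n$. Now $A_n$ is defined for all $n\in\mathbb Z$, and $A_n\le A_{n+d}$. By~\eqref{eq:aperiodic}, this two-way sequence of types does not have period $p$. So some $A=A_k$ is not isomorphic to the common value $B$ of the $A_n$ with $n\ge1$ and $n\equiv k\pmod p$. After finitely many replacements, the side trees $A_n'$ satisfy $A_{n-td}\le A'_n\le A_{n+td}$ for some $t$ and all $n$. Translation along the double ray then gives embeddings in both directions.

\textbf{Case 2.} $d>0$ and $v_0\notin f^j(T)$ for some $j$. Then $f^{i+j}(T)$ misses $v_{id}$. Being closed under taking parents, it misses all of $X_{id}$. So $T$ embeds into $T-X_n$ for every $n$. As $T$ is not a ray, some $B=A_k$ with $k\ge1$ has more than one vertex. Let $N$ be the class of $k$, and let $A$ be a single vertex.

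This proves the claim. In both cases the modified trees still have $X_0$ infinite or all $X_n$ finite, so the cancellation rule applies in them at every $n\ge1$.

Let $\mathcal E$ be the set of types $Y$ such that $A\oplus Y\cong B\oplus Y'$ for some $Y'$. This set is finite. Indeed, by Lemma~\ref{lem:flexible}(b) only finitely many types occur infinitely often as branches at the root of $A$. For any other $Y\in\mathcal E$, cancellation gives $Y'\ncong Y$. Then $Y$ is the unique type that occurs more often at the root of $B$ than at the root of $A$.

In a twin whose side trees eventually have period $p$, the trees $X_n$ for large $n$ in a fixed residue class are pairwise non-isomorphic, by~\eqref{eq:aperiodic}. So we can choose $a\in N$ with $X_{a-1}\notin\mathcal E$. Replace $A_a$ by $A$ to get a twin $T'$. Likewise $X'_{b-1}\notin\mathcal E$ for all large $b\in N$. For each such $b>a$, replace also $A_b$ by $A$ to get a twin $T^b$. Call the positions $a$ and $b$ \emph{special} in $T^b$.

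Suppose that $T^b\cong T^{b'}$ with shift $h$, where $h\ge0$ by symmetry. By periodicity, the original side trees satisfy $A_n\cong A_{n+h}$ for all $n\ge1$. Let $n\ge a$ and $X^b_n\cong X^{b'}_{n+h}$. If exactly one of these two positions were special, its side tree would be $A$ and the other would be $B$. The tree just below the special position would then lie in $\mathcal E$, contrary to our choices. So both positions are special or neither is. Their side trees are therefore isomorphic, and cancellation gives $X^b_{n-1}\cong X^{b'}_{n+h-1}$. By downward induction, $a+h$ and $b+h$ are special in $T^{b'}$. Hence $h=0$ and $b=b'$. Thus $T$ has infinitely many non-isomorphic twins, a contradiction.
\end{proof}

\begin{corollary}
Suppose that a vertex or end $\xi$ of $T$ has only finitely many images under the self-embeddings of $T$. Then $m(T)=m(T,\xi)$, and this number is $1$ or infinite. If $T$ is countable, it is $1$, $\aleph_0$ or $\cont$.
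\end{corollary}

\begin{proof}
Let $\Omega$ be the set of images. Every self-embedding permutes $\Omega$. Given embeddings $\phi\colon T\to S$ and $\psi\colon S\to T$, some power of $\psi\phi$ therefore fixes $\xi$, so $(S,\phi(\xi))\approx(T,\xi)$. Conversely, $(S,\eta)\approx(T,\xi)$ implies $\psi(\eta)\in\Omega$. Hence $m(T)\le m(T,\xi)\le|\Omega|\cdot m(T)$. Now apply Tyomkyn's theorem or Theorem~\ref{thm:end}, and then Theorem~\ref{thm:unrooted}.
\end{proof}

\section{Concluding remarks}
\label{sec:remarks}

We have found all twin numbers of rooted trees of any given size, and of countable unrooted trees. For uncountable unrooted trees we have not. The example after Theorem~\ref{thm:unrooted} shows that, if the continuum hypothesis fails, Theorem~\ref{thm:rooted} needs the root already for $\kappa=\aleph_1$. We do not know whether every twin number $m(T)>|T|$ is a supremum of powers $|T|^\mu$.

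Our arguments rely on decomposing a tree into independent branches, and they do not extend to arbitrary graphs. There the remaining half of Thomass\'e's conjecture is, as far as we know, still open.

\begin{conjecture}
Up to isomorphism, every countable graph has countably many or $\cont$ twins with respect to induced embeddings.
\end{conjecture}

\end{document}
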